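\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dth}{\partial_\vartheta}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\large\bf Viscous vortices in the plane: stability without decay assumptions and concentration beyond logarithmic times}\\[1.5em]
\small{\bf Abstract:} We consider 2D Navier--Stokes flows whose initial vorticity lies within Wasserstein distance $\eps$ of $N$ point vortices, and we improve the estimates of Ceci and Seis in three respects. Their bound on the total vorticity holds for measure data, with no integrability or decay assumption, as long as the point vortices stay apart. Separated vortices of arbitrary shape and natural amplitude remain concentrated up to times of order $\log^2(\eps+\sqrt\nu)$. For atomic or nearly atomic data in an arbitrary configuration, separated vortices remain close to Lamb--Oseen vortices up to times of order $\nu^{-1/2}$, with no exponential loss.
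\end{flushleft}

\section{Introduction}

A small and intense vortex in a planar flow is carried along by the other vortices, deformed by their strain, and widened by viscosity. The point vortex system of Helmholtz and Kirchhoff retains only the first effect. This paper asks what must be assumed about the vortices for this description to be accurate, and for how long it remains so.

For the Euler equation, the model was justified by Marchioro and Pulvirenti \cite{MP}; see Guo \cite{Guo} for data with tails. Butt\`a and Marchioro \cite{BM} proved that vortices of size $\eps$ stay confined for times of order $|\log\eps|$ and conjectured that the fast rotation of the cores preserves them much longer. A given point vortex trajectory cannot in general be followed beyond the logarithmic time \cite{Donati}, so longer results have to refer to the actual vortex centers. In this form, Meyer \cite{Meyer} reached algebraic times for separated vortices that are almost circular.

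For the Navier--Stokes equations, the first results are due to Marchioro, see \cite{Marchioro}. Ceci and Seis \cite{CS} showed that a vortex starting at Wasserstein distance $\eps$ from a point vortex stays within $Ce^{\Lambda t}(\eps+\sqrt{\nu t})$ of it. They assume an $L^p$ bound and a very small initial tail, and their time interval is at most logarithmic. For atomic data, Gallay \cite{Gallay} proved convergence to a sum of Lamb--Oseen vortices on fixed time intervals, and Nguyen \cite{Nguyen} recently gave a proof without asymptotic expansions. The times $\nu^{-s}$, for any $s<1$, have been reached for dipoles \cite{DG}, pairs \cite{ZZ} and rotating polygons \cite{DD}, and still longer times for expanding triangles \cite{DT}. These works rely on the special structure of the motion. For general configurations we know of no result beyond logarithmic times; compare the discussion in \cite{DT}.

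We first remove the integrability and decay hypotheses from the estimate of \cite{CS} on the total vorticity, together with its time restriction. For the single components we do the same when $\eps^2\lesssim\nu$ or when the data are bounded by $C\eps^{-2}$, and we show that some such condition is necessary. We then pass the logarithmic time for general configurations in two situations. For vortices of arbitrary shape, the spreading factor $e^{\Lambda t}$ is replaced by $e^{C\sqrt t}$, uniformly in the viscosity. For nearly atomic data it disappears up to the time $c\nu^{-1/2}$, and the vortices keep the Lamb--Oseen shape.

Several ingredients come from earlier work. The first proof uses the symmetrization of Delort and Schochet \cite{Delort,Schochet} with a signed test function, in the spirit of arguments for Ginzburg--Landau vortices \cite{CJ}. High moments were used for confinement in \cite{ISG}. Zbarsky \cite{Zbarsky} combined corrected moments with the energy. Meyer \cite{Meyer} used the energy defect of each vortex and a first-order version of our Lemma \ref{L:inv}. The comparison with the heat kernel is from \cite{GGL}, the quadratic form in the Appendix is that of Gallay and \v{S}ver\'ak \cite{GS}, and the adjoint equation of Lemma \ref{L:corr} was used by Nguyen \cite{Nguyen} to correct the second moment. Here we apply such a correction to the energy defect, which is what avoids the exponential growth.

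\medskip
\emph{Organization of the paper.} Section \ref{S2} contains the setting and the results, and Section \ref{S3} the proofs. Two facts about the Gaussian profile are established in the Appendix.

\section{Mathematical setting}\label{S2}

For $\nu\in(0,1]$ we consider
\[
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega,\qquad u=K*\omega\qquad\text{in }(0,\infty)\times\R^2,
\]
where $K(z)=z^\perp/(2\pi|z|^2)=-\nabla^\perp\Gamma(z)$ and $\Gamma(z)=-\frac1{2\pi}\log|z|$. The initial vorticity is $\bar\omega=\sum_{i=1}^Na_i\bar\rho_i$, with fixed intensities $a_i\neq0$ and probability measures $\bar\rho_i$. Our standing hypothesis is that, for some $\eps\in[0,1]$ and distinct points $\bar Y_i$,
\begin{equation}\label{H}
W_2(\bar\rho_i,\delta_{\bar Y_i})^2=\int|x-\bar Y_i|^2\,d\bar\rho_i\le\eps^2 .
\end{equation}
There is a unique solution that is bounded in $L^1$ and continuous for $t>0$ with values in $L^1\cap L^\infty$ \cite{GMO,GG}. It is smooth for $t>0$, and the fundamental solution of $\partial_t+u\cdot\nabla-\nu\Delta$ has Gaussian upper bounds (see \cite[Section 2]{GGL}). Applying it to $\bar\rho_i$ gives probability densities $\rho_i(t)$, with second moments continuous on $[0,\infty)$, such that $\omega=\sum a_i\rho_i$ and
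\[
\partial_t\rho_i+u\cdot\nabla\rho_i=\nu\Delta\rho_i .
\]

Let $G(\xi)=\frac1{4\pi}e^{-|\xi|^2/4}$ and $G_\ell=\ell^{-2}G(\cdot/\ell)$. We write $\rho\preceq G_\ell$ if the mass of $\rho$ in any set is at most the mass of $G_\ell$ in the centered disc of the same area. By \cite[Section 4]{GGL}, a solution of an advection-diffusion equation with smooth bounded divergence-free drift is dominated in this sense by the heat flow of its symmetrized datum. Starting at a time $s>0$ and letting $s\to0$, we get
\begin{equation}\label{dom}
\rho_i(t)\preceq G_{\sqrt{\nu t}} .
\end{equation}
Domination between probability densities implies $\int\Phi(\rho)\le\int\Phi(G_\ell)$ for convex $\Phi$ with $\Phi(0)=0$. In particular, $\|\rho_i\|_{L^p}\le\|G_{\sqrt{\nu t}}\|_{L^p}$ for all $p$.

The point vortex system is
\[
\dot Y_i=V_i(Y):=\sum_{j\ne i}a_jK(Y_i-Y_j),\qquad Y_i(0)=\bar Y_i .
\]
As in \cite{CS}, $W_1(f,g)$ is the supremum of $\int\zeta\,d(f-g)$ over $1$-Lipschitz functions $\zeta$. Our first result requires nothing but \eqref{H}.

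\begin{theorem}\label{T1}
Suppose that $|Y_i-Y_j|\ge d$ on $[0,T_c)$ for all $i\ne j$, where $T_c\le\infty$. There are constants $C,\Lambda$, depending only on $N$, the $a_i$ and $d$, such that for all $t<T_c$
\begin{align}
W_1\Big(\omega(t),\sum_ia_i\delta_{Y_i(t)}\Big)&\le Ce^{\Lambda t}(\eps+\sqrt{\nu t}),\label{T1a}\\
W_2\big(\rho_i(t),\delta_{Y_i(t)}\big)&\le Ce^{\Lambda t}\Big(\eps+\sqrt{\nu t}+\eps^2\min\big\{\nu^{-\frac12},\max_j\|\bar\rho_j\|_{L^\infty}^{\frac12}\big\}\Big).\label{T1b}
\end{align}
\end{theorem}

Estimate \eqref{T1a} is \cite[Corollary 1]{CS}, without its $L^p$ bound, its tail condition and its restriction on time. If $\eps^2\lesssim\nu$ or $\|\bar\rho_j\|_{L^\infty}\lesssim\eps^{-2}$, then \eqref{T1b} improves \cite[Theorem 1]{CS} in the same way. For other data the componentwise estimate of \cite{CS} is not contained in \eqref{T1b}, and it does need a hypothesis beyond \eqref{H}.

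\begin{prop}\label{P1}
Let $N=2$, $a_1=-a_2=1$ and $\bar Y_1=-\bar Y_2=(1,0)$. For all $\eps\in(0,\frac12)$ and $L>0$, there are a viscosity $\nu$ and data satisfying \eqref{H} with $W_2(\rho_1(1),\delta_{Y_1(1)})\ge L$.
\end{prop}

For longer times we measure concentration around the centers $X_i(t)=\int x\rho_i\,dx$. We fix $d$ with $|\bar Y_i-\bar Y_j|\ge2d$ for $i\neq j$, and let $T_d\le\infty$ be the first time at which two centers are at distance $d$. Constants may depend on $N$, the $a_i$ and $d$.

\begin{theorem}\label{T2}
Let $p\in(2,\infty]$, $\delta>0$, $A_0>0$ and $\beta=16\frac{p-1}{p-2}$. There are constants $C,c,\lambda_0>0$ with the following property. If $\eps>0$, $\lambda:=\eps+\sqrt\nu\le\lambda_0$, and
\begin{equation}\label{H2}
\|\bar\rho_i\|_{L^p}\le A_0\,\eps^{-2+\frac2p},\qquad\int_{|x-X_i(0)|>\lambda^\delta}\bar\rho_i\,dx\le\lambda^\beta
\end{equation}
for all $i$, then for $t\le\min\{T_d,c\log^2\lambda\}$
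\[
W_2\big(\rho_i(t),\delta_{X_i(t)}\big)\le Ce^{C\sqrt t}(\eps+\sqrt{\nu t}).
\]
If moreover $t\ge1$, then $|\dot X_i-V_i(X)|\le Ce^{C\sqrt t}(\eps^2+\nu t)$.
\end{theorem}

These are hypotheses of the type used in \cite{CS} for the logarithmic time, with the $L^p$ norm of its natural size. Nothing is assumed about the shape of the vortices. We are not aware of such a result for general shapes even in the inviscid case.

\begin{theorem}\label{T3}
There are constants $C,c,\nu_0>0$ such that, if $\nu\le\nu_0$ and $\eps\le\nu^4$, then for $t\le\min\{T_d,c\nu^{-1/2}\}$
\[
W_2\big(\rho_i(t),\delta_{X_i(t)}\big)\le C(\eps+\sqrt{\nu t}).
\]
If moreover $t\ge\nu^5$, then
\[
\big\|\rho_i(t)-G_{\sqrt{\nu t}}(\cdot-X_i(t))\big\|_{L^1}\le C\nu(1+t),\qquad|\dot X_i-V_i(X)|\le C\nu^2(1+t)^2 .
\]
\end{theorem}

Atomic data are the case $\eps=0$. The rates are those known on fixed time intervals \cite{Gallay,Nguyen}, and the motion of the centers may be unstable or chaotic. In many cases their separation is automatic.

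\begin{cor}\label{C1}
If all $a_i$ have the same sign, or if $N=2$, then $d$ can be chosen, depending only on the $a_i$ and $\bar Y_i$, so that Theorems \ref{T2} and \ref{T3} hold with $T_d$ omitted.
\end{cor}

We finally comment on the time in Theorem \ref{T3}. One would like to approach the diffusive time $\nu^{-1}$, as has been done for the rigid configurations of \cite{DG,ZZ,DD}. We do not achieve this. Our energy estimate contains a term that is quadratic in the deviation from the Gaussian and has a coefficient of size $\nu t$, and this stops the argument when $\nu t^2\sim1$.

\section{Proofs}\label{S3}

We write $A\lesssim B$ or $A=O(B)$ for bounds whose constants depend only on $N$, the $a_i$ and $d$, and in Theorem \ref{T2} also on $p,\delta,A_0$. We set $\dth=z^\perp\cdot\nabla$. We fix a radius $r_0\le\min\{1,d/8\}$, to be reduced once after Lemma \ref{L:inv}, and a radial cut-off $0\le\chi\le1$ that equals $1$ on $B_{r_0}$ and is supported in $B_{2r_0}$. Since $K$ is odd,
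\[
\int\nabla\phi\cdot(K*f)f=\iint H_\phi\,f(x)f(y),\qquad H_\phi(x,y)=\tfrac12\big(\nabla\phi(x)-\nabla\phi(y)\big)\cdot K(x-y).
\]
The kernel $H_\phi$ is bounded by $\|\nabla^2\phi\|_\infty$ and vanishes for $\phi=|x|^2$. Splitting the convolution at the radius $\ell\|f\|_1^{1-\alpha}$ gives, for $p>2$,
\begin{equation}\label{vel}
\big\||K|*|f|\big\|_\infty\lesssim\ell^{-1}\|f\|_1^{\alpha}\quad\text{if }\|f\|_p\lesssim\ell^{-2+\frac2p},\qquad\alpha=\frac{p-2}{2p-2}\le\frac12 .
\end{equation}

\subsection{Proof of the estimates without decay assumptions}

Let $B_j=B_{r_0}(Y_j(t))$, let $\mathcal O$ be the complement of these discs, and let $\mathsf d(x)$ be the minimum of $1$ and the distances $|x-Y_j(t)|$. The idea is to test the total vorticity, for which symmetrization removes all singular interactions, against a function that detects its sign.

\begin{lemma}\label{L:D}
For $t<T_c$,
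\[
\sum_i\int\mathsf d^2\rho_i+\sum_j\Big|\int_{B_j}\omega-a_j\Big|\lesssim\cE(t):=e^{Ct}(\eps^2+\nu t).
\]
\end{lemma}

\begin{proof}
Let $\Theta=\sum_j\sgn(a_j)\,\chi(x-Y_j)(1-|x-Y_j|^2/d^2)$ and
\[
D=\sum_i|a_i|-\int\Theta\omega=\sum_i|a_i|\int\big(1-\sgn(a_i)\Theta\big)\rho_i,\qquad e_j=\int\chi(x-Y_j)\omega-a_j .
\]
We have $\mathsf d^2\lesssim1-\sgn(a_i)\Theta\lesssim\min\{1,|x-Y_i|^2\}$. Hence $\sum_i\int\mathsf d^2\rho_i\lesssim D\lesssim1$ and $D(0)\lesssim\eps^2$. Also $|e_j(0)|\lesssim\eps^2$, and $e_j$ differs from $\int_{B_j}\omega-a_j$ by $O(D)$. We use the identity
\begin{equation}\label{weak}
\frac d{dt}\int\phi\omega=\iint H_\phi\,\omega\omega+\int(\partial_t\phi+\nu\Delta\phi)\omega .
\end{equation}
If $\phi$ has bounded derivatives, all contributions with a variable in $\mathcal O$ are $O(D)$. For $\phi=\chi(x-Y_j)$ there are no others, so $|\dot e_j|\lesssim D$.

For $\phi=\Theta$, the kernel vanishes on $B_j\times B_j$, and $|\nabla\Theta|\lesssim\mathsf d$. On $B_j\times B_k$ with $j\ne k$, we have $K(x-y)=K(Y_j-Y_k)+O(\mathsf d(x)+\mathsf d(y))$. Since $\partial_t\Theta=-\dot Y_j\cdot\nabla\Theta$ on $B_j$,
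\[
-\dot D=\sum_j\Big(\int_{B_j}\nabla\Theta\,\omega\Big)\cdot\Big(\sum_{k\ne j}K(Y_j-Y_k)\int_{B_k}\omega-\dot Y_j\Big)+O(D+\nu).
\]
By the point vortex equation, the second bracket is $O(D+\sum|e_k|)$. Gronwall's lemma for $D+\sum|e_j|$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The map $\pi_s(x)=x-\sum_j\chi(x-Y_j(s))(x-Y_j(s))$ sends $B_j$ to $Y_j(s)$. It has bounded derivatives, and $|\pi_s(x)-x|\lesssim\mathsf d(x)$.

Let $\zeta$ be $1$-Lipschitz, let $\tilde\zeta$ be its mollification at scale one, and let $\phi_s=\tilde\zeta\circ\pi_s$. On $B_j$ we have $\phi_s=\tilde\zeta(Y_j(s))$. Thus \eqref{weak} and Lemma \ref{L:D} give
\[
\frac d{ds}\int\phi_s\,d\Big(\omega-\sum_ja_j\delta_{Y_j}\Big)=O(\min\{1,\cE\}).
\]
The integral is $O(\eps)$ at $s=0$. The function $\zeta-\phi_t$ is bounded and Lipschitz, so by Lemma \ref{L:D} its integral against the same measure is $O(\sqrt\cE)$. This proves \eqref{T1a}.

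Now let $h=|\pi_s-Y_i|^2$ and $I=\int h\rho_i$. Then $I(0)\lesssim\eps^2$ and $W_2(\rho_i,\delta_{Y_i})^2\lesssim I+\cE$. On the discs, $\nabla h=0$ and $|\partial_sh|\lesssim h$. On $\mathcal O$, we have $|\partial_sh|+|\nabla h|\lesssim\sqrt h$ and $|\Delta h|\lesssim1+\sqrt h$. The mass outside the discs $B_{r_0/2}(Y_j)$ is $O(\cE)$. So \eqref{vel} with $p=\infty$ yields $|u|\lesssim1+U\sqrt\cE$ on $\mathcal O$, where $U=\max_j\|\rho_j\|_\infty^{1/2}$. By the Cauchy--Schwarz inequality,
\[
\dot I\lesssim I+\cE+U\cE\sqrt I,\qquad\text{hence}\qquad\sqrt{I(t)}\lesssim e^{Ct}\Big(\sqrt{\cE(t)}+\cE(t)\int_0^tU\Big).
\]
By \eqref{dom} and the maximum principle, $\int_0^tU\lesssim\min\{\sqrt{t/\nu},\,t\max_j\|\bar\rho_j\|_\infty^{1/2}\}$. This gives \eqref{T1b}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
For small $h>0$, take $\bar\rho_1=(1-\eps^2)\delta_{(1,0)}+\eps^2\delta_{(h,0)}$ and let $\bar\rho_2$ be its mirror image in the vertical axis. The motion of these four point vortices is mirror symmetric. Denote the positions of the weak ones by $(\pm x(t),y(t))$. While $x\le\frac14$, conservation of linear impulse keeps the strong ones at distance at least $\frac34$ from the axis. Their velocity field is then Lipschitz near the axis and tangent to it, so
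\[
|\dot x|\le Cx,\qquad\dot y=-\frac{\eps^2}{4\pi x}+O(1).
\]
For small $h$ there is thus no collision on $[0,1]$, and $y(1)\to-\infty$ as $h\to0$. By \eqref{T1b} for these four atoms, $\rho_1(1)$ converges in $W_2$, as $\nu\to0$, to a measure with mass $\eps^2$ at $(x(1),y(1))$. We choose first $h$ and then $\nu$ small.
\end{proof}

\subsection{Estimates in the frame of a vortex}\label{frame}

From now on, each $\rho_j$ is regarded as a function of $z=x-X_j$, so that $\int z\rho_j=0$. We set
\[
\sigma_j^2=\int|z|^2\rho_j,\qquad\sigma=\max_j\sigma_j,\qquad m=\max_j\int_{|z|\ge r_0}\rho_j,\qquad\kappa=\frac{m^\alpha}\ell .
\]
In this subsection we assume that $t\le T_d$, that $\sigma\lesssim1$, and that $\ell=\ell(t)\lesssim1$ satisfies $\|\rho_j\|_p\lesssim\ell^{-2+2/p}$ for all $j$. We let $g$ be either $\delta_0$ or $G_\ell$, and for a radius $R\le r_0$ we define
\[
q=\max_j\int\min\{|z|,|z|^2\}\,d|\rho_j-g|+\int_{|z|\ge R/4}|z|\,dg .
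\]
If $g=\delta_0$, then $q\le\sigma^2$.

We fix $i$ and write $\rho=\rho_i$ and $a=a_i$. Let $F$ be the velocity induced by the other components, as a function of $z$. Then $\dot X_i=\int F\rho$. With $b=F-\dot X_i$ and $\cN(\phi)=\iint H_\phi\rho\rho$,
\begin{equation}\label{evol}
\frac d{dt}\int\phi\rho=a\cN(\phi)+\int(\partial_t\phi+b\cdot\nabla\phi+\nu\Delta\phi)\rho .
\end{equation}
Let $\Psi(z;X)$ be the function $\sum_{j\ne i}a_j\Gamma(z+X_i-X_j)$ minus its first-order Taylor polynomial at $z=0$, and let $\Psi'=V\cdot\nabla_X\Psi$, where $V=(V_1,\dots,V_N)$. Both are harmonic in $B_d$ and vanish to second order at $0$. We call a function of $X$ \emph{regular} if it is bounded, with all derivatives, on the set where $|X_j-X_k|\ge d$ for $j\ne k$. The field $V$ and the Taylor coefficients of $\Psi$ and $\Psi'$ are regular.

\begin{lemma}\label{L:field}
We have $|\dot X-V|\lesssim q+m/\ell$ and $b=-\nabla^\perp(\chi\Psi)+\chi b'+b''$. Here $b'$ is divergence-free in $B_{3r_0}$, $\|b'\|_{C^2(B_{3r_0})}\lesssim q+m/\ell$, and
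\[
|b''|\lesssim\ell^{-1}\text{ in }\R^2,\qquad|b''|\lesssim\kappa\text{ in }B_{r_0},\qquad\int|b''|\rho\lesssim\frac m\ell .
\]
\end{lemma}

\begin{proof}
If $k$ is supported in $B_{2r_0}$ and harmonic in $B_{r_0}$, then
\begin{equation}\label{mv}
\Big|\int k\rho_j-k(0)\Big|\lesssim\|k\|_{C^2}\,q .
\end{equation}
Indeed, we may use the mean value property for $g$, and subtract the first-order Taylor polynomial of $k$ when integrating against $\rho_j-g$.

Write $F=F^r+F^s$, with $F^r$ induced by the densities $\chi\rho_j$ and $F^s$ by $(1-\chi)\rho_j$. By \eqref{vel} and Fubini's theorem, $|F^r|\lesssim\ell^{-1}$, $|F^s|\lesssim\kappa$ and $\int|F^s|\rho\lesssim m/\ell$. The field $F^r$ is harmonic in $B_{3r_0}$. Applying \eqref{mv} to $k(y)=\chi(y)K(z+X_i-X_j-y)$ and its $z$-derivatives shows that $F^r=V_i-\nabla^\perp\Psi+O(q)$ in $C^2(B_{3r_0})$. Applying it to $\chi F^r$ gives $\dot X_i=V_i+O(q+m/\ell)$. We take $b'=F^r+\nabla^\perp\Psi-\dot X_i$, so that $b''=F^s$ in $B_{r_0}$.
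\end{proof}

Next we compute the evolution of the second moment and of the energy $E(\rho)=\frac12\iint\Gamma(x-y)\rho(x)\rho(y)$.

\begin{lemma}\label{L:energy}
We have
\begin{align}
\frac d{dt}\sigma_i^2&=4\nu+2\int\chi\,\dth\Psi\,\rho+O\big(\min\{\sigma(q+\kappa),\,\sigma^2/\ell\}\big),\label{mom}\\
\frac d{dt}\Big(E(\rho)+\frac1a\int\chi\Psi\rho\Big)&=-\nu\|\rho\|_2^2+\frac1a\int\chi\Psi'\rho+O\Big(q\|\rho-G_\ell\|_1+q\sigma^2+\frac m{\ell^2}\Big).\label{en}
\end{align}
\end{lemma}

\begin{proof}
We take $\phi=|z|^2$ in \eqref{evol}. The first error bound follows from Lemma \ref{L:field} and $\int_{|z|\ge r_0}|z|\rho\le\sigma\sqrt m$. The second follows from the same lemma with $g=\delta_0$, since $m$ and $\int_{|z|\ge r_0}|z|\rho$ are $O(\sigma^2)$.

The self-induced velocity does not change the energy, so $\frac d{dt}E(\rho)=-\nu\|\rho\|_2^2+\mathcal S(b)$, where
\[
\mathcal S(v)=\int v\cdot\nabla(\Gamma*\rho)\,\rho=\frac12\iint\nabla\Gamma(x-y)\cdot(v(x)-v(y))\,\rho\rho .
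\]
The first expression gives $\mathcal S(-\nabla^\perp(\chi\Psi))=-\cN(\chi\Psi)$ and $|\mathcal S(b'')|\lesssim m/\ell^2$. The quantity $\mathcal S(\chi b')$ would vanish with $G_\ell$ in place of $\rho$, because $\chi G_\ell\nabla(\Gamma*G_\ell)$ is the gradient of a function supported in $B_{2r_0}$. The second expression thus yields $|\mathcal S(\chi b')|\lesssim(q+m/\ell)\|\rho-G_\ell\|_1$.

We eliminate $\cN(\chi\Psi)$ by using \eqref{evol} with $\phi=\chi\Psi$. Here $\nabla^\perp\phi\cdot\nabla\phi=0$, and the terms with $b''$ and $\Delta\phi$ are $O(m/\ell)$. The functions $\partial_t\phi-\chi\Psi'$ and $\chi b'\cdot\nabla\phi$ vanish at $0$ and have $C^2$ norm $O(q+m/\ell)$. Since $\int z\rho=0$, they contribute $O((q+m/\ell)\sigma^2)$.
\end{proof}

To keep vorticity from leaving the core, we use an adiabatic invariant for a particle that circles a point vortex. Let
\[
\cL=V\cdot\nabla_X+(aK(z)-\nabla^\perp\Psi)\cdot\nabla_z .
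\]

\begin{lemma}\label{L:inv}
There is a polynomial $\cI(z;X)=|z|^2+O(|z|^4)$ in $z$, with regular coefficients, such that $|\cL\cI|\lesssim|z|^7$ for $|z|\le d/2$.
\end{lemma}

\begin{proof}
Note that $K\cdot\nabla=(2\pi|z|^2)^{-1}\dth$ and $\cL|z|^2=2\dth\Psi$. We start from $\cI=|z|^2$ and argue by induction on $n=2,\dots,6$. Suppose that $\cI$ is divisible by $|z|^2$ and that $\cL\cI=Q+O(|z|^{n+1})$, with $Q$ a homogeneous polynomial of degree $n$. If the mean $\bar Q$ of $Q$ over the unit circle vanishes, then $Q=\dth S$ for a homogeneous polynomial $S$. Subtracting $2\pi a^{-1}|z|^2S$ from $\cI$ then completes the step. This covers $n=2$ and odd $n$.

For even $n\ge4$, we first remove the mean. Let $\mathcal A(s;X)$ be the area enclosed by the small level curve $\{\cI=s\}$. It is smooth in $(\sqrt s,X)$, and the coefficient $\mathcal A_n(X)$ of $s^{n/2}$ is a polynomial in the coefficients of $\cI$. The field $aK-\nabla^\perp\Psi$ has no flux through the curve, so
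\[
V\cdot\nabla_X\mathcal A=-\oint_{\{\cI=s\}}\frac{\cL\cI}{|\nabla_z\cI|}=-\pi\bar Qs^{n/2}+o(s^{n/2}).
\]
Hence $V\cdot\nabla_X\mathcal A_n=-\pi\bar Q$. Adding $\pi^{-1}\mathcal A_n|z|^n$ to $\cI$ changes $\cL\cI$ by $-\bar Q|z|^n$ plus a multiple of $|z|^{n-2}\dth\Psi$. The new $Q$ has mean zero.
\end{proof}

We now fix $r_0$ so small that $|\cI-|z|^2|\le\frac12|z|^2$ on $B_{2r_0}$. Let $4R\le R_1\le r_0/2$ and let $k\ge2$ be a fixed integer. Choose a smooth nondecreasing $f$ that vanishes on $[0,R^2]$, equals $(s/R^2)^k$ on $[2R^2,R_1^2]$, is constant on $[2R_1^2,\infty)$, and satisfies $|f^{(j)}(s)|\lesssim s^{-j}(s/R^2)^k$ for $j\le2$. We extend $f(\cI)$ by a constant outside $B_{2R_1}$ and set
\[
M_i=\int f(\cI)\rho,\qquad\mu_i=\int_{|z|\ge R/4}\rho,\qquad\gamma(z)=\Big(\frac{\min\{|z|,R_1\}}R\Big)^{2k}.
\]
Then $f(\cI)\lesssim\gamma$ everywhere and $f(\cI)\sim\gamma$ for $|z|\ge2R$. In particular,
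\begin{equation}\label{mM}
m\lesssim(R/R_1)^{2k}\max_iM_i .
\end{equation}

\begin{lemma}\label{L:outer}
We have $\dot M_i\lesssim\big(R_1^5+\nu R^{-2}+qR^{-4}+\kappa R^{-1}\big)(M_i+\mu_i)$.
\end{lemma}

\begin{proof}
The derivatives of $\phi=f(\cI)$ are supported in $\{R/2\le|z|\le2R_1\}$, where $|\nabla^j\phi|\lesssim\gamma R^{-j}$ for $j\le2$ and $|f'(\cI)|\lesssim\gamma|z|^{-2}$. Moreover, $\int_{|z|\ge R/4}\gamma\rho\lesssim M_i+\mu_i$. By \eqref{evol},
\begin{align*}
\dot M_i={}&a\int\nabla\phi\cdot(K*\rho-K)\rho+\int f'(\cI)\big(\cL\cI+(\dot X-V)\cdot\nabla_X\cI\big)\rho\\
&+\int\big((b'+b'')\cdot\nabla\phi+\nu\Delta\phi\big)\rho .
\end{align*}
Lemmas \ref{L:field} and \ref{L:inv} bound the last two integrals as claimed.

In the first, we split $\rho=\rho^{\rm in}+\rho^{\rm out}$ at the radius $R/4$. For $|x|\ge R/2$,
\[
\big|K(x-y)1_{|y|<R/4}-K(x)+\nabla K(x)y\big|\lesssim R^{-3}\min\{|y|,|y|^2\}.
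\]
Integrating against $\rho-g$, and using the mean value property for $g$, we find that $|K*\rho^{\rm in}-K|\lesssim qR^{-3}$ there. The remaining term is $a\iint H_\phi\rho^{\rm out}\rho^{\rm out}$. Since $\gamma$ is radially nondecreasing, $|H_\phi|\lesssim R^{-2}(\gamma(x)+\gamma(y))$. So this term is $O(R^{-2}\mu_i(M_i+\mu_i))$, and we conclude with $\mu_i\lesssim qR^{-2}$.
\end{proof}

\subsection{Proof of the estimate for vortices of arbitrary shape}

\begin{proof}[Proof of Theorem \ref{T2}]
We take $\ell^2=\eps^2+\nu t$, which is allowed by \eqref{dom}, \eqref{H2} and the monotonicity of the $L^p$ norms. We also take $g=\delta_0$, $R=\lambda^{\delta'}$ with $\delta'=\min\{\frac\delta2,\frac18\}$, $R_1=\sqrt R$ and $k\ge\beta/\delta'$. Consider an interval $[0,T]$, with $T\le\min\{T_d,c\log^2\lambda\}$, on which
\begin{equation}\label{boot2}
\sigma\le\lambda^{1/2},\qquad m\le\lambda^{\beta/2}.
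\end{equation}
Both inequalities are strict at $t=0$, so it suffices to prove the estimates on $[0,T]$ and to improve \eqref{boot2}. Note that $q\le\lambda$, $\kappa\le\lambda^4/\ell$ and $\int_0^t\kappa\lesssim\lambda^3(1+t)$.

\emph{Outer mass and short times.} The time integral of the rate in Lemma \ref{L:outer} is bounded. Moreover, $\mu_i\le1$ and $M_i(0)\lesssim R^{-k}\lambda^\beta\lesssim R^{-k}\lambda^{\beta}+1$. Gronwall's lemma and \eqref{mM} give $m\lesssim\lambda^\beta+R^k\lesssim\lambda^\beta$, which improves the second bound in \eqref{boot2}.

By \eqref{mom} and $\kappa\lesssim\eps+\nu/\ell$, the quantity $S=(\ell^2+\sum\sigma_j^2)^{1/2}$ satisfies $\dot S\lesssim S+\nu/\ell$. Hence $\sigma\lesssim\ell$ for $t\le1$. From here on $t\ge1$, so that $\ell\gtrsim\lambda$ and $\kappa\lesssim\lambda^3$.

\emph{Energy.} By \eqref{en}, $E(\rho(1))-E(\rho(t))\le\nu\int_1^t\|\rho\|_2^2+O(1)$. By \eqref{dom} and interpolation, $4\pi\nu\|\rho(s)\|_2^2\le\min\{\frac1{2s},C\nu\eps^{-2}\}$. The integral of this bound over $[1,t]$ is at most $\log(\ell(t)/\ell(1))+C$. Jensen's inequality gives $-4\pi E(\rho(1))\le\log\ell(1)+C$. Therefore $\iint\log(|x-y|/\ell)\rho\rho\le C$. The negative part of the logarithm contributes $O(\ell^2\|\rho\|_2^2)=O(1)$, so $\rho\otimes\rho$ gives mass $O(1/\log L)$ to the set $\{|x-y|>L\ell\}$, for any $L>1$. By the inequalities of Jensen and Cauchy--Schwarz,
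\begin{equation}\label{first}
\Big(\int|z|\rho\Big)^2\le\Big(\iint|x-y|\rho\rho\Big)^2\lesssim L^2\ell^2+\frac{\sigma^2}{\log L}.
\end{equation}

\emph{A corrected second moment.} Let $h=\chi(\cI-|z|^2)$ and $J_i=\sigma_i^2+\int h\rho\sim\sigma_i^2$. We have $|\nabla^jh|\lesssim|z|^{4-j}$ for $j\le2$, and consequently
\[
\big|2H_h(x,y)-K(x)\cdot\nabla h(x)-K(y)\cdot\nabla h(y)\big|\lesssim|x||y| .
\]
For $|y|\le|x|/2$ this follows from $|K(x-y)-K(x)|\lesssim|y||x|^{-2}$, the case $|x|\le|y|/2$ is symmetric, and otherwise each term is $O(|x||y|)$. So $\cN(h)=\int K\cdot\nabla h\,\rho+O((\int|z|\rho)^2)$. By Lemma \ref{L:inv}, $aK\cdot\nabla h+2\chi\dth\Psi=O(|z|^4)$. Adding \eqref{mom} and \eqref{evol}, and using Lemma \ref{L:field}, we obtain
\[
\dot J_i\lesssim\nu+\Big(\int|z|\rho\Big)^2+\int_{B_{2r_0}}|z|^4\rho+\sigma(q+\kappa).
\]
The mass outside $B_{2R_1}$ obeys the bound \eqref{mM} as well, so the third term is $O(R_1^2\sigma^2+\lambda^\beta)$.

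Let $J=\sum J_i$ and $y=\log(e+J/\ell^2)$, and take $L=e^{y/4}$ in \eqref{first}. Since $y\lesssim|\log\lambda|$ by \eqref{boot2},
\[
\dot y\lesssim e^{-y/2}+\frac1y+\lambda^{\delta'}\lesssim\frac1y .
\]
Thus $y\lesssim\sqrt t$ and $\sigma\lesssim e^{C\sqrt t}\ell$. For small $c$ and $\lambda_0$, this improves the first bound in \eqref{boot2}. The estimate on $\dot X_i$ follows from Lemma \ref{L:field}.
\end{proof}

\subsection{Proof of the estimate up to the time $\nu^{-1/2}$}

In this subsection $p=\infty$, $\ell=\sqrt{\nu t}$, and
\[
t_0=\nu^5,\qquad R=\nu^{1/8},\qquad R_1=\nu^{1/10},\qquad k=60,
\]
so that $(R/R_1)^{2k}=\nu^3$. We take $c\le1$, whence $\ell^2\le\nu^{1/2}$. We write $w=\rho-G_\ell$ and
\[
\cD_i=E(G_\ell)-E(\rho_i),\qquad Z=\nu^2+\ell^4+\sum_i(\cD_i+M_i).
\]
The defect $\cD_i$ is unchanged by the rescaling $\xi=z/\ell$. Hence, by \eqref{dom}, Lemma \ref{L:coer} of the Appendix applies whenever $\sigma^2\le(4+\eta)\ell^2$, where $\eta$ is the constant of that lemma.

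\emph{The initial layer.} By \eqref{mom}, $\frac d{dt}\sigma_i^2\le4\nu+C\sigma^2/\ell$ as long as $\sigma\le1$. Since $\int_0^{t_0}\ell^{-1}=2\nu^2$, we get $\sigma^2\le(\eps^2+4\nu t)(1+C\nu^2)$ for $t\le t_0$. This proves Theorem \ref{T3} for these times. At $t_0$ we have $\ell^2=\nu^6$ and $\eps^2\le\nu^2\ell^2$, so
\begin{equation}\label{init}
\sigma^2(t_0)\le(4+C\nu^2)\ell^2(t_0),\qquad Z(t_0)\lesssim\nu^2 .
\end{equation}
For the second bound we used the upper estimate in Lemma \ref{L:coer} and $M_i\lesssim\nu^{-3}\sigma^2R_1^{-2}$.

We now take $g=G_\ell$ and work on an interval $[t_0,T]$, with $T\le\min\{T_d,c\nu^{-1/2}\}$, on which
\begin{equation}\label{boot3}
Z\le\nu,\qquad\sigma^2\le(4+\eta)\ell^2 .
\end{equation}

\begin{lemma}\label{L:Z}
On $[t_0,T]$, for $n=2,4$,
\begin{equation}\label{wn}
\|w\|_1\lesssim\sqrt Z,\qquad\int_{B_{2r_0}}(\ell+|z|)^n|w|\lesssim\ell^n\sqrt Z+R^nZ .
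\end{equation}
Moreover, $m\lesssim\nu^3Z$, $\kappa\lesssim\nu^2/\ell$ and $\mu_i+q+m/\ell\lesssim Z$.
\end{lemma}

\begin{proof}
We split $w=w_1+w_2$ as in Lemma \ref{L:coer}, after rescaling. Then $\int(\ell+|z|)^n|w_1|\lesssim\ell^n\sqrt Z$ for every $n\ge0$, and $\int w_2\lesssim Z$. On $B_{2r_0}\setminus B_{2R}$ we use $w_2\le\rho$ and $|z|^n\lesssim R^nf(\cI)$. This proves \eqref{wn}.

Since $\ell/R\le\nu^{1/8}$, the Gaussian tails outside $B_{R/4}$ are $O(\nu^2)$, so $\mu_i\lesssim Z$. The bounds on $m$, $\kappa$ and $m/\ell$ follow from \eqref{mM}, \eqref{boot3} and $\ell\ge\nu^3$. Finally, $q\lesssim Z$ by \eqref{wn}, $\ell^2\le\sqrt Z$ and $\int_{|z|\ge r_0}|z|\rho\le\sigma\sqrt m\lesssim\nu^2$.
\end{proof}

We call a term \emph{negligible} if it is $O(\nu^{1/2}(1+t^{-1})Z)$. The point of this definition is that $\int_{t_0}^T\nu^{1/2}(1+t^{-1})\,dt\lesssim1$. The terms $\ell^6$, $\ell^2Z$, $Z^{3/2}$, $m/\ell^2$, and the integral in \eqref{wn} with $n=4$, are negligible. By Lemmas \ref{L:outer} and \ref{L:Z}, $\dot M_i$ is bounded above by a negligible term. The main step is the corresponding statement for the energy defect.

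\begin{prop}\label{P2}
There are functions $\mathcal C_i$ with $|\mathcal C_i|\lesssim\ell^2\sqrt Z+R^2Z$ such that, on $[t_0,T]$,
\[
\frac d{dt}(\cD_i-\mathcal C_i)\lesssim\nu\ell^2+\nu^{1/2}(1+t^{-1})Z .
\]
\end{prop}

\begin{proof}
By \eqref{dom}, $\frac d{dt}E(G_\ell)=-\nu\|G_\ell\|_2^2\le-\nu\|\rho\|_2^2$. The functions $\Psi$ and $\Psi'$ have mean zero on circles. We write $\Psi'=P+O(|z|^4)$ with $P=P_2+P_3$, where $P_n$ is a homogeneous harmonic polynomial of degree $n$. Then \eqref{en} gives
\begin{equation}\label{D1}
\frac d{dt}\Big(\cD_i-\frac1a\int\chi\Psi w\Big)\le-\frac1a\int\chi Pw+\text{negligible}.
\end{equation}
We show that the integral on the right is essentially a time derivative. With $\varphi_{P_n}$ from Lemma \ref{L:corr}, we let
\[
\phi=\chi\tilde\phi,\qquad\tilde\phi(z)=\sum_{n=2,3}\ell^{n+2}\varphi_{P_n}(z/\ell).
\]
Since $|\dot X|\lesssim1$ and $\dot\ell/\ell=1/(2t)$,
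\[
|\nabla^j\phi|\lesssim(\ell+|z|)^{4-j}\quad(j\le2),\qquad|\partial_t\phi|\lesssim(1+t^{-1})(\ell+|z|)^4 .
\]
We examine the terms of \eqref{evol}. The functions $\phi$, $\partial_t\phi$ and $\Delta\phi$ have mean zero on circles. Hence $\int\phi\rho=\int\phi w$, and $\int(\partial_t\phi+\nu\Delta\phi)\rho$ is negligible by \eqref{wn}.

\emph{Self-interaction.} We insert $\rho=G_\ell+w$ into $\cN(\phi)$. The term without $w$ vanishes by radial symmetry. Since $|H_\phi|\lesssim\min\{1,(\ell+|x|+|y|)^2\}$, the term quadratic in $w$ is $O(\|w\|_1Z)$, which is negligible. For the linear term, Lemma \ref{L:corr} and scaling give $2\int H_{\tilde\phi}(x,y)G_\ell(y)\,dy=P(x)$. For $|x|<r_0$, the kernels $H_\phi$ and $H_{\tilde\phi}$ differ only where $|y|\ge r_0$, so the same identity holds for $H_\phi$ up to $O(\ell^6)$. The region $|x|\ge r_0$ contributes $O(m+\ell^6)$. Thus
\[
\cN(\phi)=\int\chi Pw+\text{negligible}.
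\]

\emph{External field.} By Lemma \ref{L:field}, $\int(\chi b'+b'')\cdot\nabla\phi\,\rho=O(\ell^2Z+m/\ell)$. By \eqref{wn}, $\int\nabla^\perp(\chi\Psi)\cdot\nabla\phi\,w$ is negligible. Let $\Psi_2$ be the quadratic part of $\Psi$, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ product on the unit circle. We integrate by parts, and use $\dth\varphi_{P_n}=h_nP_n$ with $h_n$ radial and the orthogonality of angular modes. This gives
\[
-\int\nabla^\perp(\chi\Psi)\cdot\nabla\phi\,G_\ell=-\frac1{2\ell^2}\int\chi\Psi\,\dth\phi\,G_\ell=c_*\ell^4\langle\Psi_2,P_2\rangle+O(\ell^6),
\]
with a universal constant $c_*$. This term is not negligible. However, $P_2=V\cdot\nabla_X\Psi_2$ and $|\dot X-V|\lesssim Z$, so
\[
\ell^4\langle\Psi_2,P_2\rangle=\frac12\frac d{dt}\big(\ell^4\langle\Psi_2,\Psi_2\rangle\big)+O(\nu\ell^2+\ell^4Z).
\]

Altogether,
\[
\frac d{dt}\Big(\int\phi w-\frac{c_*}2\ell^4\langle\Psi_2,\Psi_2\rangle\Big)=a\int\chi Pw+O(\nu\ell^2)+\text{negligible}.
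\]
In view of \eqref{D1}, we may take
\[
\mathcal C_i=\frac1a\int\chi\Psi w-\frac1{a^2}\Big(\int\phi w-\frac{c_*}2\ell^4\langle\Psi_2,\Psi_2\rangle\Big).
\]
Its size is controlled by \eqref{wn} and $\ell^2\le\sqrt Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We integrate Proposition \ref{P2} and the bound on $\dot M_i$, and use \eqref{init} and $\int_0^t\nu\ell^2\le\ell^4$. This yields
\[
Z(t)\lesssim\nu^2+\ell^4+\ell^2\sqrt{Z(t)}+R^2Z(t)+\int_{t_0}^t\nu^{1/2}(1+s^{-1})Z(s)\,ds .
\]
For small $\nu$, the third and fourth terms can be absorbed. Gronwall's lemma then gives
\begin{equation}\label{Zfinal}
Z\le C(\nu^2+\ell^4)\le C\nu(\nu+c^2),
\end{equation}
with $C$ independent of $c$. By \eqref{mom} and Lemma \ref{L:Z}, $\frac d{dt}\sigma_i^2=4\nu+O(Z)$. Together with \eqref{init}, this shows that $\sigma^2\le(4+C(\nu+c^2))\ell^2$. For small $c$ and $\nu_0$, both inequalities in \eqref{boot3} are thus strict, and by continuity they hold up to $\min\{T_d,c\nu^{-1/2}\}$. The assertions now follow from \eqref{Zfinal} and Lemmas \ref{L:field} and \ref{L:Z}.
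\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
In both proofs, the integral of $|\dot X-V(X)|$ over the time interval tends to zero as $\lambda\to0$, respectively $\nu\to0$. (On the initial layer we use $|\dot X|\lesssim\ell^{-1}$.) If the intensities have one sign, the point vortex system conserves $\sum_{i\ne j}a_ia_j\Gamma(X_i-X_j)$ and $(\sum|a_i||X_i|^2)^{1/2}$. We choose $d$ such that all mutual distances are at least $2d$ whenever these two quantities are within $1$ of their values at $\bar Y$. Up to $T_d$ their gradients are bounded, so they change by $o(1)$. Hence $T_d$ is not reached. For $N=2$, we use the conserved quantity $|X_1-X_2|$ instead.
\end{proof}

\section*{Appendix: Two properties of the Gaussian profile}

Let $r=|\xi|$, $s=r^2/4$ and $\psi=\Gamma*G$. Then $K*G=\Omega\,\xi^\perp$, where
\[
\Omega=\frac{1-e^{-s}}{8\pi s},\qquad\text{and we set}\qquad A=\frac{\psi'(r)}{G'(r)}=\frac{2\Omega}G=\frac{e^s-1}s .
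\]
We need the following form of a result of Gallay and \v{S}ver\'ak \cite{GS}. If $f\in L^2(A\,d\xi)$ is nonzero, with zero mass and zero first moments, then
\begin{equation}\label{gap}
2E(f)<\int Af^2 .
\end{equation}
Moreover, $f\mapsto A^{-1}\Gamma*f$ has norm at most $\frac12$ in $L^2(A\,d\xi)$ on each angular mode $|n|\ge2$.

Here is a short proof. On the mode $n\neq0$, convolution with $\Gamma$ has the kernel $\frac1{2|n|}(r_</r_>)^{|n|}$, where $r_<$ and $r_>$ are the smaller and the larger radius. For $|n|=1$, the identity $\Gamma*\nabla G=A\nabla G$ provides the positive eigenfunction $-G'$. Schur's test gives $2E(f)\le\int Af^2$, with equality only for $f=v\cdot\nabla G$, which the moment condition excludes. For $|n|\ge2$ the kernel is at most half as large.

For radial $f$, let $\mathsf m(s)$ be its mass in $B_r$, which vanishes at $0$ and $\infty$. Then \eqref{gap} reads $\int\mathsf m^2s^{-1}ds<\int A\,\mathsf m'^2ds$. The function $h=se^{-s}$ satisfies $-(Ah')'-h/s=s^{-2}(1-(1+s)e^{-s})>0$. The ground state substitution $\mathsf m=hv$ therefore gives the strict inequality, first for compactly supported $\mathsf m$ and then by density and Fatou's lemma.

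\begin{lemma}\label{L:coer}
There is $\eta>0$ with the following property. Let $\varrho\preceq G$ be a probability density with $\int\xi\varrho=0$ and $\int|\xi|^2\varrho\le4+\eta$. Set $w=\varrho-G$, $w_2=(\varrho-2G(\cdot/2))_+$ and $w_1=w-w_2$. Then
\[
\int e^{|\xi|^2/32}w_1^2+\int w_2\lesssim E(G)-E(\varrho)\lesssim\int|\xi|^2w .
\]
\end{lemma}

\begin{proof}
We have $\cD:=E(G)-E(\varrho)=-\int\psi w-E(w)$, and $E(w)\ge0$ because $w$ has zero mass. The function $\psi+|\xi|^2/(16\pi)$ is radially nondecreasing, so its integral against $w$ is nonnegative by domination. This proves the upper bound.

Note that $0\le\varrho\le\frac1{4\pi}$. On this range, define $\Phi$ by $\Phi(0)=0$ and $\Phi'(G)=\psi$. Then $\Phi''(G)=A$, that is,
\[
\Phi''(v)=\int_0^1(4\pi v)^{-\tau}d\tau\ge\max\big\{1,\tfrac12(4\pi v)^{-1/2}\big\}.
\]
Since $\int\Phi(\varrho)\le\int\Phi(G)$, we have $\cD\ge\cB-E(w)$, where
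\[
\cB=\int\!\!\int_G^\varrho\big(\Phi'(v)-\Phi'(G)\big)\,dv\,d\xi=\frac12\int A_\varrho w^2,\qquad A_\varrho=2\int_0^1(1-\tau)\Phi''(G+\tau w)\,d\tau\ge1 .
\]
The lower bound on $\Phi''$ gives $\int e^{|\xi|^2/32}w_1^2\lesssim\cB$. Where $w_2>0$, we have $r\ge1$, and for $v\ge2G(\xi/2)$ we have $\Phi'(v)-\Phi'(G)\ge\psi(\xi/2)-\psi(\xi)\gtrsim1$. Hence $\int w_2\lesssim\cB$. It remains to prove that $\cB\lesssim\cD$ for small $\eta$.

If this fails, there are densities $\varrho_n$ as above, with $\eta=1/n$ and $E(w_n)>(1-\frac1n)\cB_n$, where $\cB_n>0$. By domination, $\int\varrho_n\log(\varrho_n/G)\le\frac14\int|\xi|^2w_n\le\frac1{4n}$. By Pinsker's inequality and Scheff\'e's lemma, $\int(1+|\xi|^2)|w_n|\to0$. Along a subsequence, $w_n\to0$ and $A_{\varrho_n}\to A$ almost everywhere.

Let $f_n=w_n/\sqrt{\cB_n}$, so that $\int A_{\varrho_n}f_n^2=2$. Along a further subsequence, $f_n\rightharpoonup f$ in $L^2$, with $\int Af^2\le2$. The part of $f_n$ coming from $w_{1,n}$ is bounded in $L^2(e^{|\xi|^2/32}d\xi)$. The other part satisfies
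\[
\int(1+|\xi|)\frac{w_{2,n}}{\sqrt{\cB_n}}\lesssim\Big(\int(1+|\xi|^2)|w_n|\Big)^{1/2}\to0 .
\]
So $(1+|\xi|)f_n$ is tight in $L^1$. It follows that $f$ has zero mass and zero first moments, and that $\Gamma*f_n\to\Gamma*f$ locally uniformly with a uniform logarithmic bound. Thus $E(f)=\lim E(f_n)\ge1$, which contradicts \eqref{gap}.
\end{proof}

\begin{lemma}\label{L:corr}
For each homogeneous harmonic polynomial $P$ of degree $n\ge2$, there is a smooth function $\varphi_P$, linear in $P$ and containing only the angular modes $\pm n$, such that
\[
2\int H_{\varphi_P}(\xi,\xi')G(\xi')\,d\xi'=P(\xi),\qquad|\nabla^j\varphi_P|\le C_P(1+|\xi|)^{n+2-j}\quad(j\le2).
\]
Moreover, $\dth\varphi_P=h_nP$ for a radial function $h_n$ independent of $P$.
\end{lemma}

\begin{proof}
After an integration by parts, the left-hand side of the equation equals $\Omega\,\dth\varphi-\frac12\Gamma*(G\,\dth\varphi)$. For $f=A^{-1}\Omega\,\dth\varphi$, the equation thus becomes
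\[
f-A^{-1}\Gamma*f=A^{-1}P .
\]
A Neumann series solves it in $L^2(A\,d\xi)$, and the solution is a radial multiple of $P$. The function $\Gamma*f$ is bounded, and $A^{-1}$ is smooth with Gaussian decay. By elliptic regularity, $f$ is a Schwartz function with zero mass, so $|\nabla^j\Gamma*f|\lesssim(1+|\xi|)^{-j}$ for all $j$. We set $\varphi_P=-n^{-2}\Omega^{-1}\dth(P+\Gamma*f)$. The bounds follow from $|\nabla^j\Omega^{-1}|\lesssim(1+|\xi|)^{2-j}$.
\end{proof}

\end{document}
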